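# A short proof of the scalar product formula for generic parahoric Lusztig induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Yu proved that parahoric Lusztig induction preserves scalar products of generic representations. We give a short proof. An elementary vanishing lemma reduces the theorem to a statement about a single element of the group, and this statement follows from one commutator computation. The proof works in every residue characteristic. It also gives a common generalization of Yu's main theorem and of its variant for elliptic tori.

## 1. Introduction

### The theorem

Let $k$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\mathbb F_q$ of characteristic $p$. Let $\breve k$ be its completed maximal unramified extension, with Frobenius $F$. Let $G$ be a connected reductive $k$-group and $T$ a maximal $k$-torus that splits over $\breve k$. Let $\mathbf x$ be an $F$-fixed point of the apartment of $T$. Over $\breve k$, choose a Borel subgroup $B=TU$ and a parabolic subgroup $P=LV\supset B$ whose Levi factor $L\supset T$ is defined over $k$.

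Fix an integer $r\ge1$ and put
$$\mathbb G=G(\breve k)_{\mathbf x,0}/G(\breve k)_{\mathbf x,r+}.$$
This is a connected algebraic group over $\overline{\mathbb F}_q$ with Frobenius $F$. (All varieties are replaced by their perfections.) Let $\mathbb G^a$ be the image of the Moy–Prasad group $G(\breve k)_{\mathbf x,a}$. For a subgroup $M$ of $G$, let $\mathbb M$ be the image of $M(\breve k)\cap G(\breve k)_{\mathbf x,0}$, and put
$$\mathbb M^a=\mathbb M\cap\mathbb G^a,\qquad \mathfrak m=\mathbb M^r .$$
Thus $\mathfrak g$ is a vector group with subspaces $\mathfrak t,\mathfrak b,\mathfrak u,\mathfrak l,\mathfrak v$. We identify $X_*(T)\otimes\overline{\mathbb F}_q$ with $\mathfrak t$ by $\lambda\otimes c\mapsto\lambda(1+[c]\varpi^r)$, where $[c]$ is the Teichmüller lift.

Cohomology has coefficients in $\overline{\mathbb Q}_\ell$, with $\ell\neq p$, and automorphisms act on it by push-forward. Write $\Lambda(\sigma,Z)=\sum_i(-1)^i\operatorname{Tr}(\sigma\mid H^i_c(Z))$. A pair $(g,l)\in\mathbb G^F\times\mathbb L^F$ acts by $x\mapsto gxl$ on
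$$X=\{x\in\mathbb G: x^{-1}F(x)\in\mathbb V\}.$$
The *parahoric Lusztig induction* of a virtual character $\psi$ of $\mathbb L^F$ is
$$R_L^G(\psi)(g)=|\mathbb L^F|^{-1}\sum_{l\in\mathbb L^F}\Lambda((g,l),X)\,\psi(l^{-1}).$$
In the same way, $X_T=\{x\in\mathbb L:x^{-1}F(x)\in\mathbb U\cap\mathbb L\}$ defines $R_T^L$. The paper [Y] writes $F(\mathbb V)$ in place of $\mathbb V$, which only replaces $(B,P)$ by $(F(B),F(P))$.

Fix a nontrivial character $\phi$ of $\mathbb F_q$. If $A\subset\mathfrak g$ is an $F$-stable subspace, each character of $A^F$ is $\phi\circ\eta$ for a unique linear form $\eta$ on $A$ defined over $\mathbb F_q$.

Let $W_L$ and $W_{\mathbf x}$ be the Weyl groups of $L$ and of the reductive quotient $\mathbb G/\mathbb G^{0+}$. Both are subgroups of the absolute Weyl group $W$ of $(G,T)$.

**Theorem.** *Let $\theta$ be a character of $\mathbb T^F$, and write $\theta|_{\mathfrak t^F}=\phi\circ\xi$. Assume:*

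- **(G1)** *$\xi(\alpha^\vee)\ne0$ for every root $\alpha$ of $G$ that is not a root of $L$;*
- **(G2)** *the stabilizer of $\xi$ in $W_{\mathbf x}$ is contained in $W_L$.*

*If $\psi_1,\psi_2$ are integral linear combinations of irreducible constituents of $R_T^L(\theta)$, then*
$$\langle R_L^G(\psi_1),R_L^G(\psi_2)\rangle_{\mathbb G^F}=\langle\psi_1,\psi_2\rangle_{\mathbb L^F}.$$

Conditions (G1) and (G2) follow at once from the usual genericity conditions GE1 and GE2 of J.-K. Yu [JKY, §8]. So the theorem applies to every $(L,G)$-generic $\theta$. The proof in [Y] also uses both conditions, but treats GE2 as automatic. In §6 we identify the exceptional cases where it need not be, and show that it cannot be dropped.

### Earlier results

The model is Lusztig's theorem for finite reductive groups [L76]. In positive depth, the case $L=T$ is due to Lusztig [L04], Stasinski [S] and Chan–Ivanov [CI]. Chan [C] proved a generic Mackey formula in which one of the two Levi subgroups is a torus. Nie [N] decomposed $R_T^G(\theta)$ into irreducibles for elliptic $T$.

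For general $L$ the formula is due to Z. Yu. He assumes that $\theta$ is $(L,G)$-generic, and that $p$ is odd, good for $G$ and prime to $|\pi_1(G_{\rm der})|$. He further assumes either that $\psi_1,\psi_2$ are themselves $(L,G)$-generic [Y, Theorem 1.1], or that $T$ is elliptic [Y, Theorem 1.2].

More recently, Takaya [T] described generic induction explicitly in terms of Heisenberg–Weil representations, when $Z(L)/Z(G)$ is anisotropic and $P$ is convex. For arbitrary $P$, the only earlier proof of the formula that I know is the one in [Y].

### What is new

The theorem contains both results of [Y]. It needs neither genericity of $\psi_1,\psi_2$ nor ellipticity of $T$, and it places no restriction on $p$. The main contribution, however, is the proof.

As in [Y], the task is to show that part of the cohomology of $\Sigma=\mathbb G^F\backslash(X\times X)$ vanishes. There, $\Sigma$ is cut into Bruhat pieces, and each piece is replaced by an auxiliary variety. These are stratified by depth and by sets of roots, and fibred once more, and a group action is constructed on the fibres. A second family of varieties, attached to the pair $(T,L)$, is brought in by transitivity and treated using Chan's vanishing theorem [C, Proposition 4.8]. The elliptic case also needs a twisting formula and Chan's theorem on lowering the depth.

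We use none of these steps. We enlarge $\Sigma$ so that the relevant eigenspace becomes the cohomology of an Artin–Schreier sheaf on a variety over $\mathbb G$. Vanishing can then be checked over one point of $\mathbb G$ at a time (Lemma 1). Nothing has to be constructed in families, so the stratifications are unnecessary. The same lemma tells us all we need about the constituents of $R_T^L(\theta)$.

Several ingredients are borrowed, and are reproved below. The variety $\Sigma$ and the computation of its main term come from [DL, L76], as in [Y]. The choice of a root of maximal height in Lemma 3 comes from [L04]. Killing cohomology with a multiplicative local system is a standard device, used in this subject in [BW, BC, LNY]. Lemma 3 is close in spirit to the support results of Bezrukavnikov–Chan [BC] for generic sheaves.

## 2. Standard facts

We use the following structure theory; see [CI, §2] and [KP]. Write $[g,h]=ghg^{-1}h^{-1}$, and let $V^-$ be the unipotent radical opposite to $V$.

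**(S1)** We have $[\mathbb G^a,\mathbb G^b]\subset\mathbb G^{a+b}$, and $\mathbb G^a=1$ for $a>r$. Conjugation by $\mathbb G$ is linear on $\mathfrak g$, and $\mathbb G^{0+}$ centralizes $\mathfrak g$. For non-proportional roots $\alpha,\beta$, Chevalley's commutator formula gives
$$[\mathbb U_\alpha^a,\mathbb U_\beta^b]\subset\prod_{i,j\ge1}\mathbb U_{i\alpha+j\beta}^{\,ia+jb}.$$

**(S2)** The Bruhat decomposition of $\mathbb G/\mathbb G^{0+}$ gives $\mathbb G=\bigcup_{w\in W_{\mathbf x}}\mathbb G^{0+}\mathbb B\dot w\mathbb B$, where $\dot w\in\mathbb L$ if $w\in W_L$. The Iwahori decomposition gives $\mathbb G^{0+}\mathbb P=(\mathbb V^-)^{0+}\mathbb P$.

**(S3)** We have $\mathbb P=\mathbb L\ltimes\mathbb V$ and $\mathfrak b=\mathfrak t\oplus\mathfrak u=(\mathfrak b\cap\mathfrak l)\oplus\mathfrak v$. The groups $\mathbb V$, $(\mathbb V^-)^a$ and $F(\mathbb V)\cap\mathbb P=F(\mathbb V)\cap\mathbb V$ are, as varieties, the products of their root subgroups. In particular they are affine spaces.

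From étale cohomology we use the usual formalism, the integrality of $\Lambda(\sigma,Z)$ for $\sigma$ of finite order [DL, 3.3], and the fact that $H^*_c(\mathbb A^1,\mathcal L)=0$ for a nontrivial Artin–Schreier sheaf $\mathcal L$ [D].

We extend $\xi$ to $\mathfrak b$ by zero on $\mathfrak u$. This extension is invariant under conjugation by $\mathbb B$, because $\mathbb B/\mathbb U$ is abelian.

## 3. A vanishing lemma

For $i=1,2$, let $N_i$ be a closed subgroup of $\mathbb G$. Let $A_i\subset\mathfrak g$ be an $F$-stable subspace that normalizes $N_i$ and meets it trivially. Put $J_i=A_i\ltimes N_i$. Let $\eta_i$ be a linear form on $A_i$, viewed as a homomorphism $J_i\to\mathbb G_a$ that is trivial on $N_i$.

For $y\in\mathbb G$ define
$$\delta_y:J_2\cap y^{-1}J_1y\to\mathbb G_a,\qquad \delta_y(h)=\eta_1(yhy^{-1})-\eta_2(h).$$
We say that $y$ **separates** $(\eta_1,\eta_2)$ if there is a morphism of varieties $\gamma:\mathbb A^1\to J_2\cap y^{-1}J_1y$ with $\delta_y(\gamma(c))=c$. This holds, for example, if $\delta_y$ restricts to a nonzero linear form on a subspace of $\mathfrak g$.

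For a locally closed subset $Y\subset\mathbb G$ with $A_1YA_2=Y$, put
$$\Sigma(Y)=\{(y,h_1,h_2)\in Y\times N_1\times N_2:\ h_1F(y)=yh_2\}.$$
The group $A_1^F\times A_2^F$ acts on $\Sigma(Y)$ by
$$(y,h_1,h_2)\cdot(a_1,a_2)=\big(a_1^{-1}ya_2,\ a_1^{-1}h_1F(a_1),\ a_2^{-1}h_2F(a_2)\big).\tag{1}$$

**Lemma 1.** *Suppose that $\eta_1,\eta_2$ are defined over $\mathbb F_q$ and that every $y\in Y$ separates $(\eta_1,\eta_2)$. Then the character $\chi(a_1,a_2)=\phi(\eta_2(a_2)-\eta_1(a_1))$ occurs in no $H^i_c(\Sigma(Y))$.*

*Proof.* Put $A=A_1\times A_2$ and
$$\widetilde\Sigma=\{(y,h_1,h_2)\in Y\times J_1\times J_2:\ h_1F(y)=yh_2\}.$$
Formula (1) defines an action of the whole group $A$ on $\widetilde\Sigma$. The projections $J_i\to A_i$ give a map $\pi:\widetilde\Sigma\to A$ with
$$\pi^{-1}(0)=\Sigma(Y),\qquad \pi(\sigma\cdot a)=\pi(\sigma)+F(a)-a .$$
Hence the map $\Sigma(Y)\times A\to\widetilde\Sigma$, $(\sigma,a)\mapsto\sigma\cdot a$, is the pull-back along $\pi$ of the Lang covering $a\mapsto F(a)-a$ of $A$. Its deck transformations are $(\sigma,a)\mapsto(\sigma\cdot b,a-b)$ for $b\in A^F$.

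The space $H^*_c(A)$ is a line in degree $2\dim A$, on which translations act trivially. So the $\chi$-eigenspace of $H^i_c(\Sigma(Y))$ is
$$H_c^{i+2\dim A}(\widetilde\Sigma,f^*\mathcal L),\qquad\text{where } f(y,h_1,h_2)=\eta_1(h_1)-\eta_2(h_2).$$
Here $\mathcal L$ is the Artin–Schreier sheaf of $\phi^{\pm1}$; the sign is immaterial.

By base change and the Leray spectral sequence for $\widetilde\Sigma\to Y$, it suffices to show that $H_c^*(Z,f^*\mathcal L)=0$ for the fibre $Z$ over each closed point $y\in Y$. The group $J_2\cap y^{-1}J_1y$ acts on $Z$ by
$$h\cdot(h_1,h_2)=(yhy^{-1}h_1,\ hh_2),$$
and $f(h\cdot\sigma)=f(\sigma)+\delta_y(h)$. Let $Z_0=Z\cap f^{-1}(0)$, and take $\gamma$ as in the definition of separation. Then $(c,\sigma)\mapsto\gamma(c)\cdot\sigma$ is an isomorphism $\mathbb A^1\times Z_0\to Z$, under which $f$ becomes the first projection. Therefore
$$H^*_c(Z,f^*\mathcal L)=H_c^*(\mathbb A^1,\mathcal L)\otimes H^*_c(Z_0)=0.\qquad\square$$

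We first apply this inside $\mathbb L$. Say that a linear form $\eta$ on $\mathfrak l$ **lies over** $\xi$ if there is $l\in\mathbb L$ such that $\eta(lhl^{-1})=\xi(h)$ for all $h\in\mathfrak b\cap\mathfrak l$.

**Lemma 2.** *Let $\psi$ be an irreducible constituent of $R^L_T(\theta)$. If $\phi\circ\eta$ occurs in $\psi|_{\mathfrak l^F}$, then $\eta$ lies over $\xi$.*

*Proof.* Take $(A_1,N_1,\eta_1)=(\mathfrak l,1,\eta)$ and $(A_2,N_2,\eta_2)=(\mathfrak t,\mathbb U\cap\mathbb L,\xi)$. Then $\Sigma(\mathbb L)=X_T$, with the action $y\mapsto a_1^{-1}ya_2$. The representation $\psi$ occurs in the $\theta$-eigenspace of some $H^i_c(X_T)$, so $\chi$ occurs in $H^i_c(X_T)$. By Lemma 1, some $l\in\mathbb L$ does not separate $(\eta,\xi)$. The map $\delta_l$ is defined and linear on $\mathfrak b\cap\mathfrak l$, so it vanishes there. $\square$

## 4. Elements outside $\mathbb P$ separate

From now on $A_1=A_2=\mathfrak l$ and $N_1=N_2=\mathbb V$. Thus $J_1=J_2=\mathfrak l\mathbb V$, and this group contains $\mathfrak b$.

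**Lemma 3.** *If $\eta_1$ and $\eta_2$ lie over $\xi$, then every $y\in\mathbb G\smallsetminus\mathbb P$ separates $(\eta_1,\eta_2)$.*

*Proof.* Separation does not involve $F$, and $\mathbb L$ normalizes $\mathfrak l$ and $\mathbb V$. So for any $l_1,l_2\in\mathbb L$ we may replace $\eta_i$ by $h\mapsto\eta_i(l_ihl_i^{-1})$ and $y$ by $l_1^{-1}yl_2$. We may thus assume that $\eta_1=\eta_2=\xi$ on $\mathfrak b\cap\mathfrak l$. All three forms vanish on $\mathfrak v$, so they agree on $\mathfrak b$.

*Case 1: $y\notin\mathbb G^{0+}\mathbb P$.* By (S2), $y\in\mathbb G^{0+}b_1\dot wb_2$ with $b_1,b_2\in\mathbb B$ and $w\in W_{\mathbf x}\smallsetminus W_L$. For $t\in\mathfrak t$, both $h=b_2^{-1}tb_2$ and $yhy^{-1}=b_1w(t)b_1^{-1}$ lie in $\mathfrak b$, and
$$\delta_y(h)=\xi(w(t))-\xi(t).$$
By (G2) this is a nonzero linear form in $t$. So $y$ separates.

*Case 2: $y\in\mathbb G^{0+}\mathbb P$.* By (S2), $y=zm$ with $m\in\mathbb P$ and $1\ne z\in(\mathbb V^-)^{0+}$. Choose $a\in(0,r]$ with $z\in\mathbb G^a\smallsetminus\mathbb G^{a+}$. Write $z=\prod_\beta z_\beta$, where $\beta$ runs over the roots of $V$ and $z_\beta\in\mathbb U^a_{-\beta}$. Among the roots $\beta$ with $z_\beta\notin\mathbb G^{a+}$, choose one, $\alpha$, of maximal height with respect to $B$.

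Let $u_{\pm\alpha}$ be the parametrizations of $U_{\pm\alpha}$ given by a root homomorphism $\mathrm{SL}_2\to G$ over $\breve k$. Write $z_\alpha$ as the image of $u_{-\alpha}(s)$. For $c\in\overline{\mathbb F}_q$ put
$$t=-[c]\varpi^r/s,\qquad v=v(c)=u_\alpha(t)\in\mathbb U_\alpha^{r-a}\subset\mathbb V .$$
We claim that
$$[z,v]\in c\,\alpha^\vee+\mathfrak u.\tag{2}$$
By (S1), the map $g\mapsto[g,v]$ is a homomorphism $\mathbb G^a/\mathbb G^{a+}\to\mathfrak g$. So $[z,v]$ is the sum of the terms $[z_\beta,v]$ with $z_\beta\notin\mathbb G^{a+}$.

- Let $\beta\ne\alpha$. Then $[z_\beta,v]$ is a product of elements of the groups $\mathbb U_{i\alpha-j\beta}^{\,i(r-a)+ja}$ with $i,j\ge1$. These groups are trivial for $j\ge2$. A root $i\alpha-\beta$ has height $\geq0$ by the choice of $\alpha$, so it is positive. Hence $[z_\beta,v]\in\mathfrak u$.

- Let $\beta=\alpha$, and put $d=1-st=1+[c]\varpi^r$. A computation in $\mathrm{SL}_2$ gives
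$$u_{-\alpha}(s)\,u_\alpha(t)\,u_{-\alpha}(-s)=u_{-\alpha}(-s^2t/d)\ \alpha^\vee(d)\ u_\alpha(t/d).$$
The first factor on the right has depth at least $a+r$, so it is trivial in $\mathbb G$. Hence $[z_\alpha,v]\in c\,\alpha^\vee+\mathfrak u$.

This proves (2). Now $h(c)=m^{-1}v(c)m$ lies in $\mathbb V$, and $y\,h(c)\,y^{-1}=[z,v]\,v$ lies in $\mathfrak b\mathbb V\subset J_1$. Since $\eta_1$ and $\eta_2$ vanish on $\mathbb V$,
$$\delta_y(h(c))=\xi([z,v])=c\,\xi(\alpha^\vee).$$
By (G1) we may take $\gamma(c)=h(c/\xi(\alpha^\vee))$. $\square$

## 5. Proof of the theorem

By bilinearity we may assume that $\psi_1$ and $\psi_2$ are irreducible. By Lang's theorem, the map
$$(x_1,x_2)\mapsto\big(x_1^{-1}x_2,\ x_1^{-1}F(x_1),\ x_2^{-1}F(x_2)\big)$$
identifies $\mathbb G^F\backslash(X\times X)$ with $\Sigma(\mathbb G)$. The right action of $\mathbb L^F\times\mathbb L^F$ is again given by formula (1).

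For a locally closed subvariety $Z\subset\Sigma(\mathbb G)$ stable under this action, put
$$e(Z)=|\mathbb L^F|^{-2}\sum_{l_1,l_2\in\mathbb L^F}\psi_1(l_1)\,\psi_2(l_2^{-1})\,\Lambda((l_1,l_2),Z).$$
This is the alternating sum of the multiplicities of the character $\overline{\psi_1}\boxtimes\psi_2$ in the spaces $H^i_c(Z)$. The definition of $R_L^G$, the integrality of $\Lambda$ and the Künneth formula give
$$\langle R_L^G(\psi_1),R^G_L(\psi_2)\rangle=e(\Sigma(\mathbb G))=e(\Sigma(\mathbb G\smallsetminus\mathbb P))+e(\Sigma(\mathbb P)).$$

**The first term.** Choose a character $\phi\circ\eta_i$ occurring in $\psi_i|_{\mathfrak l^F}$, for $i=1,2$. By Lemma 2, both $\eta_i$ lie over $\xi$. By Lemmas 3 and 1, the corresponding character $\chi$ of $\mathfrak l^F\times\mathfrak l^F$ does not occur in the cohomology of $\Sigma(\mathbb G\smallsetminus\mathbb P)$. It does occur in $\overline{\psi_1}\boxtimes\psi_2$. So the first term is zero.

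**The second term.** Let $(y,h_1,h_2)\in\Sigma(\mathbb P)$, and write $y=lv$ with $l\in\mathbb L$ and $v\in\mathbb V$. Then
$$F(l)F(v)=h_1^{-1}yh_2\in l\,\mathbb V.$$
Hence $F(v)\in F(\mathbb V)\cap\mathbb P\subset\mathbb V$, and therefore $F(l)=l$. Conversely, for such $l,v$ and any $h_1\in\mathbb V$, the element $h_2=y^{-1}h_1F(y)$ lies in $\mathbb V$. Thus
$$\Sigma(\mathbb P)\cong\mathbb L^F\times\big(\mathbb V\cap F^{-1}(\mathbb V)\big)\times\mathbb V .$$
This is a disjoint union of affine spaces indexed by $l\in\mathbb L^F$, which $(l_1,l_2)$ permutes by $l\mapsto l_1^{-1}ll_2$. Consequently
$$\Lambda((l_1,l_2),\Sigma(\mathbb P))=\#\{l\in\mathbb L^F:l_1=ll_2l^{-1}\},$$
and
$$e(\Sigma(\mathbb P))=|\mathbb L^F|^{-2}\sum_{l,l_2\in\mathbb L^F}\psi_1(ll_2l^{-1})\,\psi_2(l_2^{-1})=\langle\psi_1,\psi_2\rangle.\qquad\blacksquare$$

**Remark.** The character $\theta$ entered only through Lemma 2. So the formula holds for any two representations of $\mathbb L^F$ whose restrictions to $\mathfrak l^F$ involve only forms lying over $\xi$.

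## 6. The meaning of "generic"

This section is not needed for the proof. It compares our hypotheses with those of [Y].

If $\theta$ is $(L,G)$-generic, then $\xi$ is the restriction to $\mathfrak t$ of the reduction of an $(L,G)$-generic element of depth $r$. Condition GE1 of [JKY, §8] for that element is exactly (G1). Condition GE2 says that the stabilizer of $\xi$ in $W$ equals $W_L$, which implies (G2). Thus Theorems 1.1 and 1.2 of [Y], with genericity in this usual sense, are special cases of our theorem.

Definition 3.1 of [Y] lists only GE1. Remark 3.3 there asserts that GE2 follows from it, and GE2 is then used in the proof. The reference given is [JKY, Lemma 8.1], which says that GE1 implies GE2 if $p$ is not a torsion prime for the dual root datum of $G$.

Under the assumptions of [Y] on $p$, that lemma applies unless the quotient of $X^*(T)$ by the root lattice has $p$-torsion. This requires $G$ to have a factor of type $A_{n-1}$ with $p\mid n$. For all other groups our theorem therefore gives the statements of [Y] from GE1 alone.

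It is known that GE2 can fail at torsion primes; see for instance [FS, Example 4.1.3]. The following example shows that the formula itself can then fail. So in the exceptional cases GE2 must be read as part of the hypothesis of [Y].

**Example.** Take $k=\mathbb F_3((\varpi))$, $G=\mathrm{SL}_3$, $r=1$, and the standard hyperspecial point $\mathbf x$. Let $L=T$ be the diagonal torus and $B$ the upper triangular subgroup. The prime $3$ is odd, good for $G$, and prime to $|\pi_1(G)|=1$.

Define a character $\mu$ of $k^\times$, of order $3$, by $\mu(\varpi^na(1+b\varpi+\cdots))=\phi(b)$ for $a\in\mathbb F_3^\times$ and $b\in\mathbb F_3$. Put
$$\theta(\operatorname{diag}(t_1,t_2,t_3))=\mu(t_2)\,\mu(t_3)^2 .$$
Then $\xi(\alpha_{ij}^\vee)=i-j\ne0$ in $\mathbb F_3$ for $i\neq j$, so GE1 holds. Since $t_1t_2t_3=1$ and $\mu^3=1$, the character $\theta$ is invariant under cyclic permutations of the $t_i$.

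As $B$ is $F$-stable, $R_T^G(\theta)=\operatorname{Ind}_{\mathbb B^F}^{\mathbb G^F}\theta$. The three even permutation matrices lie in distinct double cosets of $\mathbb B^F$, and each contributes $1$ to Mackey's formula. Hence
$$\langle R^G_T(\theta),R_T^G(\theta)\rangle\ge3,\qquad\text{while}\qquad\langle\theta,\theta\rangle=1 .$$
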